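\documentclass[12pt,oneside]{amsart}
\usepackage[hmargin=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{introtheorem}[1]{\par\medskip\noindent\textbf{Theorem #1.}\em}{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
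\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IW}{IW}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sign}{sign}

\title[A Wu formula for singular spaces]{A Wu formula for singular spaces: Stiefel-Whitney classes and Euler characteristics of self-dual sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Goresky defined Whitney classes of a mod 2 Witt space by applying Steenrod squares to its Wu classes in intersection homology. Sullivan defined Stiefel-Whitney classes of singular spaces by counting simplices. In this paper we determine the relationship between the two constructions: in every degree, Goresky's class is the Stiefel-Whitney class of the constructible function given by the local intersection homology. We deduce this from a Wu formula which holds for all symmetrically self-dual complexes of mod 2 sheaves on a compact polyhedron. For a complex variety it identifies Goresky's class with a Chern-Schwartz-MacPherson class modulo 2. As applications we obtain combinatorial formulas for Wu numbers and for the mod 2 Witt bordism class of a map, and a congruence for the Goresky-MacPherson $L$-class.
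\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

There are two classical ways to compute the Stiefel-Whitney classes of a closed manifold $M$ without using its tangent bundle. The first one is Wu's formula $w(M)=\Sq v(M)$, where the Wu class $v(M)$ is defined by Poincar\'e duality \cite{Wu}. The second one is combinatorial: the sum of all $j$-simplices in the barycentric subdivision of a triangulation is a mod 2 cycle, dual to $w_{\dim M-j}(M)$ \cite{Cheeger}, \cite{HT}. Do the two computations still agree if $M$ is allowed to have singularities?

Both of them have been extended to singular spaces. Sullivan \cite{Sullivan} observed that the combinatorial one needs only a parity condition on the links. More generally it assigns a class $W(\vp)\in H_*(X;\F_2)$ to every \emph{Euler function} $\vp$ on a polyhedron $X$ \cite{FM}, \cite{FuMcCrory}. Goresky \cite{Goresky} constructed Steenrod squares in intersection homology. If $X$ is a \emph{mod 2 Witt space}, for example a compact complex variety, then its intersection homology satisfies Poincar\'e duality. So $X$ has a Wu class $v$, and Goresky defined its \emph{Whitney class} as
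\[\IW(X)=\Sq v\in H_*(X;\F_2).\]

The problem of comparing these classes goes back to \cite[\S 5]{Goresky} and \cite{GP}. The equality $\IW(X)=W(1_X)$ fails already for the quadric cone (Example \ref{ex:cone}), and for a general Witt space its right hand side is not defined. The natural replacement of $1_X$ is the function
\[\chi_X(x)=\sum_q(-1)^q\dim \mathcal H^q(\IC_X)_x,\]
where $\IC_X$ is the intersection complex with $\F_2$ coefficients. The equality $\IW(X)=W(\chi_X)$ is known for mod 2 homology manifolds, where $\chi_X=1$ \cite{Taylor}, \cite{BM}. It is also immediate in degree zero, and for varieties which have a small resolution. We are not aware of a proof in the literature for general singularities. Our main result is the following.

\begin{introtheorem}{\ref{thm:witt}}
For every compact mod 2 Witt space $X$ we have $\IW(X)=W(\chi_X)$. Explicitly, $\IW_j(X)$ is represented by the sum of those $j$-simplices of the barycentric subdivision of a triangulation, on whose interior $\chi_X$ is odd.
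\end{introtheorem}

The left hand side is defined by the global cohomology of $X$ and by cohomology operations. The right hand side depends only on the parity of the local Betti numbers. In particular, for a complex variety $\IW(X)$ is the mod 2 reduction of the Chern-Schwartz-MacPherson class of $\chi_X$ (Corollary \ref{cor:complex}).

The proof has two steps. First we define a Wu class $v(\cF)$ for every self-dual complex $\cF$ of mod 2 sheaves. The reason for this generality is that self-dual complexes can be pushed forward along arbitrary maps. Second, we show that every cohomology class of $X$ can be tested on a fiber of a map $X\times V\to S^N$, where $V$ is a closed manifold. On such a fiber both sides compute the same Euler characteristic. In this way we obtain the formula
\[\Sq v(\cF)=W(\chi_\cF)\]
for all self-dual complexes, see Theorem \ref{thm:wu}.

The same method applies to the signature. A signature is congruent to the corresponding Euler characteristic modulo 2, and we extend this congruence to all degrees.

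\begin{introtheorem}{\ref{thm:L}}
Let $X$ be a compact oriented rational Witt space, let $L(X)$ be its Goresky-MacPherson $L$-class, and let $\chi_X^\Q$ be the stalkwise Euler characteristic of its rational intersection complex. Then for every $a\in H^*(X;\Z)$ the rational number $\bra a,L(X)\ket$ has odd denominator, and
\[\bra a,L(X)\ket\equiv\bra \Sq a,W(\chi_X^\Q)\ket \pmod 2.\]
\end{introtheorem}

\subsection{Results and structure of the paper}
In Section \ref{sec:sw} we recall the Stiefel-Whitney classes of Euler functions, and isolate the three properties of them that we need (Proposition \ref{prop:u}).

In Section \ref{sec:selfdual} we define the Wu class of a self-dual complex, and show that its square has the same three properties.

In Section \ref{sec:wu} we prove the Wu formula.

In Section \ref{sec:witt} we apply it to intersection homology. We compute Goresky's classes and Wu numbers, and show that the Witt bordism class of a map is determined by the mod 2 Euler characteristics of its fibers (Theorem \ref{thm:bordism}).

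In Section \ref{sec:L} we prove the congruence for $L$-classes.

Finally, in Section \ref{sec:examples} we give examples, and describe the Euler functions to which the Wu formula applies.

\section{Stiefel-Whitney classes of constructible functions}\label{sec:sw}

Throughout the paper polyhedra are compact and maps between them are piecewise linear (PL). Closed smooth manifolds are regarded as polyhedra via smooth triangulations. Coefficients are in $\F_2$ unless we indicate otherwise, and we allow inhomogeneous classes. We write $\ep:H_*(X)\to \F_2$ for the degree of the zero-dimensional component, and $\bra a,z\ket=\ep(a\cap z)$.

\subsection{Euler functions}
A function $\vp:X\to\Z$ is \emph{constructible} if it is constant on the open simplices of some triangulation. Denoting these values by $\vp(\si)$, one sets
\[\int_X\vp=\sum_\si(-1)^{\dim\si}\vp(\si),\qquad (f_*\vp)(y)=\int_{f^{-1}(y)}\vp,\qquad (D\vp)(\tau)=\sum_{\si\geq\tau}(-1)^{\dim \si}\vp(\si).\]
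These operations do not depend on the triangulation. We have $(gf)_*=g_*f_*$ and $Df_*=f_*D$, and $D1_M=(-1)^{\dim M}1_M$ for a closed manifold $M$, see \cite[\S 9.7]{KS}. We call $\vp$ an \emph{Euler function} if $D\vp\equiv\vp$ mod 2. The polyhedron $X$ is an \emph{Euler space} if $1_X$ is an Euler function.

\begin{theorem}[\cite{Sullivan}, \cite{HT}, {\cite[\S 6]{FM}}, \cite{FuMcCrory}]\label{thm:sullivan}
One can assign to every Euler function $\vp$ on a polyhedron $X$ a class $W(\vp)\in H_*(X)$, which is additive in $\vp$ and depends only on $\vp$ mod 2, such that
\begin{enumerate}
\item $W(f_*\vp)=f_*W(\vp)$ for every map $f:X\to Y$,
\item $W(1_M)=w(M)\cap[M]$ for every closed smooth manifold $M$.
\end{enumerate}
If $\vp$ is constant on the open simplices of a triangulation $K$, then $W_j(\vp)$ is represented by
\begin{equation}\label{eq:chain}
\sum_{S\in K',\ \dim S=j}\vp(S)\cdot S,
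\end{equation}
where $K'$ is the barycentric subdivision of $K$.
\end{theorem}

\begin{remark}\label{rmk:csm}
Fu and McCrory \cite{FuMcCrory} construct $W$ for subanalytic functions and maps. For a complex constructible function on a compact complex variety, $W(\vp)$ is the mod 2 reduction of the Chern-Schwartz-MacPherson class $c_*(\vp)$ of \cite{MacPherson}.
\end{remark}

\subsection{Reduction to manifolds}
The following consequence of Thom's theorem reduces statements about $W$ to the smooth case. It is in the spirit of Akin's work on the bordism of Euler spaces \cite{Akin}.

\begin{lemma}\label{lem:generate}
Let $\vp$ be an Euler function on $X$.
\begin{enumerate}
\item Modulo 2, $\vp$ is a sum of functions $f_*1_M$, where $f:M\to X$ is a map from a closed smooth manifold of dimension at most $\dim X$.
\item If $D\vp=(-1)^n\vp$, then $\vp$ is an integer linear combination of such functions with $\dim M\equiv n$ mod 2.
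\end{enumerate}
\end{lemma}
\begin{proof}
Fix a triangulation $K$ adapted to $\vp$. Let $d$ be the largest dimension of a simplex on which $\vp$ is odd. The Euler condition at the $(d-1)$-simplices says that $z=\sum_{\dim\si=d}\vp(\si)\si$ is a mod 2 cycle of the skeleton $K^{(d)}$. By Thom's theorem \cite{Thom} there is a closed smooth $d$-manifold $M$ and a map $f:M\to K^{(d)}$ with $f_*[M]=[z]$. After subdividing $M$ we can take $f$ to be simplicial. There are no $d$-dimensional boundaries in $K^{(d)}$, so $f_*1_M\equiv\vp$ mod 2 on the open $d$-simplices. Now (1) follows by induction on $d$.

For (2), let $d$ be the largest dimension of a simplex $\si$ with $\vp(\si)\neq0$. Then $(D\vp)(\si)=(-1)^d\vp(\si)$, so $d\equiv n$ mod 2. After subtracting $f_*1_M$ as above, the values on the $d$-simplices are even. The folding map of the sphere $S^d$ onto a closed $d$-simplex pushes $1_{S^d}$ forward to a function which is 2 on the interior of the simplex. Subtracting multiples of these functions we can again decrease $d$.
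\end{proof}

\subsection{The class $u(\vp)$}
The total Steenrod square is an automorphism of $H^*(X)$. So $W(\vp)$ carries the same information as the class $u(\vp)\in H_*(X)$ defined by
\begin{equation}\label{eq:u}
\bra a,u(\vp)\ket=\bra\Sq a,W(\vp)\ket\qquad\text{for all } a\in H^*(X).
\end{equation}
For a closed smooth manifold Wu's formula gives $\Sq(a)w(M)=\Sq(a\,v(M))$, therefore
\begin{equation}\label{eq:uM}
u(1_M)=v(M)^2\cap[M].
\end{equation}
From now on $b\in H^N(S^N)$ denotes the generator, where $N\geq1$. A point of $S^N$ is \emph{generic} if it lies in an open $N$-simplex of a triangulation adapted to the objects under consideration.

\begin{proposition}\label{prop:u}
Let $\vp$ be an Euler function on $X$.
\begin{enumerate}
\item For every map $f:X\to Y$ we have $u(f_*\vp)=f_*u(\vp)$.
\item For every closed smooth manifold $V$ we have $u(\vp\times 1_V)=u(\vp)\times(v(V)^2\cap[V])$.
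\item If $X=S^N$, then $\bra b,u(\vp)\ket=\vp(y)$ mod 2 for a generic point $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first statement follows from the naturality of $\Sq$. For the other two, by Lemma \ref{lem:generate} we can assume that $\vp=f_*1_M$ with $\dim M\leq\dim X$. Then (2) follows from \eqref{eq:uM} and from $v(M\times V)=v(M)\times v(V)$. In (3) both sides vanish if $\dim M<N$, and both are the mod 2 degree of $f$ if $\dim M=N$.
\end{proof}

\section{Wu classes of self-dual complexes}\label{sec:selfdual}

\subsection{Self-dual complexes}
A bounded complex $\cF$ of sheaves of $\F_2$-vector spaces on $X$ is \emph{constructible} if its cohomology sheaves are constant of finite rank on the open simplices of some triangulation. Let $\chi_\cF(x)$ be the Euler characteristic of the stalk $\cF_x$. We denote the dualizing complex by $\omega_X$, so that $H^{-j}_A(X;\omega_X)=H_j(A)$ for a subpolyhedron $A$, and we set $\mathbb D\cF=R\mathcal Hom(\cF,\omega_X)$. The functors $\mathbb D$ and $Rf_*$ preserve constructibility, and
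\begin{equation}\label{eq:chi}
\chi_{\mathbb D\cF}=D\chi_\cF,\qquad \chi_{Rf_*\cF}=f_*\chi_\cF,
\end{equation}
see \cite[Chapter VIII and \S 9.7]{KS}.

Let $C_2$ be the group of order two, and let $D_{C_2}(X)$ be the derived category of sheaves of $\F_2[C_2]$-modules on $X$. The complex $\cF\otimes\cF$ is an object of $D_{C_2}(X)$, with $C_2$ exchanging the factors. The tensor square preserves quasi-isomorphisms, so it is a (non-additive) functor on the derived category. We let $C_2$ act trivially on $\omega_X$.

\begin{definition}\label{def:selfdual}
A \emph{self-dual complex of dimension $n\in\Z$} on $X$ is a constructible complex $\cF$ together with a morphism
\[\mu:\cF\otimes\cF\to\omega_X[-n]\qquad\text{in } D_{C_2}(X),\]
such that after forgetting the action, the adjoint $\cF\to\mathbb D\cF[-n]$ of $\mu$ is an isomorphism.
\end{definition}

For instance, the constant sheaf on a closed $n$-manifold is self-dual of dimension $n$. By \eqref{eq:chi} we have $D\chi_\cF=(-1)^n\chi_\cF$, so $\chi_\cF$ is an Euler function. The pairing $\mu$ induces a symmetric, $H^*(X)$-bilinear product
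\[H^q(X;\cF)\times H^r(X;\cF)\to H_{n-q-r}(X),\qquad (x,x')\mapsto xx'.\]
By Verdier duality the form $\ep(xx')$ is non-degenerate on $H^*(X;\cF)$.

\subsection{Steenrod squares}
We use Steenrod's power construction, in the form which applies to sheaves (cf.\ \cite{Epstein}, \cite{Goresky}). Let $A\subset X$ be a subpolyhedron, and let $\F_{2,A}$ be the constant sheaf on $A$, extended by zero. A class $x\in H^q_A(X;\cF)$ is a morphism $\F_{2,A}[-q]\to\cF$. The tensor square of its source is $\F_{2,A}[-2q]$ with the trivial action. We define
\[P(x)=\mu\circ(x\otimes x)\in\Hom_{D_{C_2}(X)}\big(\F_{2,A}[-2q],\omega_X[-n]\big)=\bigoplus_{k\geq0}H_{n-2q+k}(A)\cdot t^k,\]
where $H^*(C_2;\F_2)=\F_2[t]$. We write
\[P(x)=\sum_{i\leq q}\Sq^i(x)\,t^{q-i},\qquad \Sq^i(x)\in H_{n-q-i}(A),\qquad \Sq(x)=\sum_{i\leq q}\Sq^i(x).\]
The sums are finite. For a general complex we do not exclude terms with $i<0$. The construction is compatible with enlarging $A$. It can be carried out in the same way on an open subset of $X$, and it commutes with restriction to open subsets. For the constant sheaf with the pairing $\F_2\otimes\F_2=\F_2$ it gives the usual total power $P(a)=\sum\Sq^i(a)t^{\deg a-i}$ of a cohomology class $a$.

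\begin{lemma}\label{lem:cartan}
The operation $P$ is additive, and $P(ax)=P(a)P(x)$ for an ordinary cohomology class $a$ (with or without supports). Consequently $\Sq$ extends to a linear map $H^*(X;\cF)\to H_*(X)$ satisfying
\[\Sq(ax)=\Sq(a)\cap\Sq(x).\]
\end{lemma}
\begin{proof}
Write $x+x'$ as the composition of the diagonal of $\F_{2,A}[-q]$ with $(x,x')$. The tensor square of $\F_2\oplus\F_2$ is $\F_2\oplus\F_2\oplus\F_2[C_2]$. It follows that $P(x+x')-P(x)-P(x')$ is the transfer of $xx'$ from the trivial group to $C_2$. As $C_2$ acts trivially on the source and the target, $xx'$ is the restriction of an equivariant class. So its transfer is twice that class, which is zero. The product formula holds because $(a\otimes x)^{\otimes2}=a^{\otimes 2}\otimes x^{\otimes2}$ equivariantly.
\end{proof}

\subsection{The Wu class}
\begin{definition}
The \emph{Wu class} of a self-dual complex $\cF$ is the unique element $v=v(\cF)\in H^*(X;\cF)$ such that
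\[\ep(vx)=\ep(\Sq x)\qquad\text{for all }x\in H^*(X;\cF).\]
\end{definition}

Let $v_i\in H^i(X;\cF)$ be the components of $v$. The product is symmetric, so the mixed terms of $v^2$ cancel:
\begin{equation}\label{eq:parity}
v^2=\sum_i v_i^2,\qquad v_i^2\in H_{n-2i}(X).
\end{equation}
By Lemma \ref{lem:cartan}, for every $a\in H^*(X)$ we have
\begin{equation}\label{eq:sqv}
\bra\Sq a,\Sq v\ket=\ep(\Sq(av))=\ep(v\cdot av)=\bra a,v^2\ket.
\end{equation}
So $v^2$ is related to $\Sq v$ in the same way as $u(\vp)$ is related to $W(\vp)$. We now prove the analogue of Proposition \ref{prop:u} for $v^2$.

\begin{proposition}\label{prop:v}
Let $\cF$ be a self-dual complex of dimension $n$ on $X$.
\begin{enumerate}
\item For every map $f:X\to Y$, the complex $Rf_*\cF$ is self-dual of dimension $n$, and
\[v(Rf_*\cF)^2=f_*\big(v(\cF)^2\big).\]
\item Let $V$ be a closed smooth $m$-manifold and let $\pr:X\times V\to X$ be the projection. Then $\pr^*\cF$ is self-dual of dimension $n+m$, and
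\[v(\pr^*\cF)^2=v(\cF)^2\times(v(V)^2\cap[V]).\]
\item If $X=S^N$, then $\bra b,v(\cF)^2\ket=\chi_\cF(y)$ mod 2 for a generic point $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The pairing on $Rf_*\cF$ is the equivariant morphism
\[Rf_*\cF\otimes Rf_*\cF\to Rf_*(\cF\otimes\cF)\to Rf_*\omega_X[-n]\to\omega_Y[-n].\]
Here the first arrow is adjoint to the tensor square of $f^*Rf_*\cF\to\cF$, and the last one is the trace. Since $f$ is proper, this pairing is non-degenerate by Verdier duality. Under the identification $H^*(Y;Rf_*\cF)=H^*(X;\cF)$, the products and the squares on $Y$ are obtained from those on $X$ by applying $f_*:H_*(X)\to H_*(Y)$. As $\ep\circ f_*=\ep$, the two Wu classes are the same element, and the formula follows.

(2) We have $\omega_{X\times V}=\pr^*\omega_X[m]$ and $\mathbb D\pr^*\cF=\pr^*\mathbb D\cF[m]$, so $\pr^*\mu$ makes $\pr^*\cF$ self-dual. The induced map $H_j(X)\to H_{j+m}(X\times V)$ is the product with $[V]$. By the K\"unneth formula $H^*(X\times V;\pr^*\cF)$ is spanned by the classes $x\times a$, with $x\in H^*(X;\cF)$ and $a\in H^*(V)$. By bilinearity and Lemma \ref{lem:cartan},
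\[(x\times a)(x'\times a')=xx'\times(aa'\cap[V]),\qquad \Sq(x\times a)=\Sq(x)\times(\Sq(a)\cap[V]).\]
Therefore $v(\pr^*\cF)=v(\cF)\times v(V)$, and we get the formula by squaring.

(3) Let $B$ be the open $N$-simplex containing $y$. Since $B$ is contractible, $\cF|_B$ is the constant complex with value $E=H^*(B;\cF)=H^*(\cF_y)$. On $B$ we have $\omega[-n]=\F_2[N-n]$. So $\mu$ induces a non-degenerate symmetric form $\beta$ on $E$, which pairs $E^q$ with $E^{n-N-q}$.

Let $\tau\in H^N_{\{y\}}(B)$ be the generator. Its image in $H^N(S^N)$ is $b$, and $P(\tau)=\tau t^N$. For $z\in E$ the class $\tau z$ is supported at $y$, so it can be regarded as a class in $H^*(S^N;\cF)$. If $e\in E$ denotes the restriction of $v$ to $B$, then
\begin{equation}\label{eq:local}
\beta(e,z)=\ep(v\cdot\tau z)=\ep(\Sq(\tau z)),\qquad \bra b,v^2\ket=\ep(v\cdot\tau e)=\beta(e,e).
\end{equation}

\textbf{The case of $n-N$ odd.} All terms of $\beta(e,e)$ cancel in pairs, and $\dim E$ is even by duality. So both sides of (3) are zero.

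\textbf{The case of $n-N=2r$.} Now $\beta(e,e)=\beta(e_r,e_r)$ and $\dim E\equiv\dim E^r$ mod 2. For $z\in E^r$ the class $P(z)$ lies in $\bigoplus_{k\geq0}H^{-k}(B)t^k$. Only the term with $k=0$ can be non-zero, and this term is $\beta(z,z)$. By Lemma \ref{lem:cartan} we get $P(\tau z)=\beta(z,z)[y]\,t^N$, and \eqref{eq:local} gives
\[\beta(e_r,z)=\beta(z,z)\qquad\text{for all }z\in E^r.\]
A non-degenerate symmetric form over $\F_2$ is an orthogonal sum of one-dimensional forms and hyperbolic planes. The last equation says that $e_r$ is the sum of the generators of the one-dimensional summands. Therefore $\beta(e_r,e_r)\equiv\dim E^r$ mod 2.
\end{proof}

\section{The Wu formula}\label{sec:wu}

\begin{theorem}\label{thm:wu}
For every self-dual complex $\cF$ on a compact polyhedron $X$,
\[\Sq v(\cF)=W(\chi_\cF)\qquad\text{and}\qquad v(\cF)^2=u(\chi_\cF).\]
In particular these classes do not depend on the pairing $\mu$. They are determined by the parities of the total dimensions of the stalks of $\cF$.
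\end{theorem}

By \eqref{eq:u} and \eqref{eq:sqv} the two equations are equivalent. The idea of the proof can be seen in the following special case.

\begin{example}\label{ex:spherical}
Suppose that $a=c^*b$ for a map $c:X\to S^N$. Parts (1) and (3) of Propositions \ref{prop:u} and \ref{prop:v} show that both $\bra a,v(\cF)^2\ket$ and $\bra a,u(\chi_\cF)\ket$ are the parity of the Euler characteristic of $H^*(c^{-1}(y);\cF)$, where $y$ is generic. So the two classes agree on $a$.
\end{example}

Most cohomology classes are not pulled back from a sphere, since this forces $\Sq a=a$. We get around this by multiplying $X$ with a manifold.

\subsection{Test manifolds}
\begin{lemma}\label{lem:test}
Let $X$ be a polyhedron and $a\in H^j(X)$. Then there are an integer $N>j$, a closed smooth manifold $V$ of dimension $N-j$ and a PL map $c:X\times V\to S^N$, such that the slant product $c^*b/[V]$ is equal to $a$.

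If $a\in H^j(X;\Z)$, then the same holds with integer coefficients for an odd multiple of $a$, with $V$ oriented.
\end{lemma}
\begin{proof}
Embed $X$ in $\R^{N+1}$ with $N>j$, and let $U=\R^{N+1}\setminus X$. Consider the Gauss map
\[\gamma:X\times U\to S^N,\qquad \gamma(x,p)=\frac{x-p}{|x-p|}.\]
The Alexander duality isomorphism $H_{N-j+1}(\R^{N+1},U)\to H^j(X)$ is the slant product with the Thom class of the diagonal of $\R^{N+1}$ \cite[\S 6.2]{Spanier}. The restriction of this Thom class to $X\times(\R^{N+1},U)$ is, up to sign, the coboundary of $\gamma^*b$. Therefore
\[H_{N-j}(U)\to H^j(X),\qquad z\mapsto\gamma^*b/z\]
is an isomorphism. Let $z$ be the preimage of $a$. By Thom's theorem \cite{Thom}, $z=g_*[V]$ for a continuous map $g:V\to U$ from a closed smooth manifold. With integer coefficients, an odd multiple of $z$ is of this form with $V$ oriented \cite[\S 15]{CF}. Let $c$ be a PL map homotopic to $\gamma\circ(\operatorname{id}\times g)$.
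\end{proof}

\subsection{Proof of Theorem \ref{thm:wu}}
Let $\delta=v(\cF)^2-u(\chi_\cF)\in H_*(X)$. Suppose that $\delta\neq0$, and let $j$ be the largest degree with $\delta_j\neq0$. Choose $a\in H^j(X)$ with $\bra a,\delta_j\ket=1$, and choose $V$ and $c$ as in Lemma \ref{lem:test}.

The complex $\cG=Rc_*\pr^*\cF$ on $S^N$ is self-dual, and $\chi_\cG=c_*(\chi_\cF\times1_V)$ by \eqref{eq:chi}. Parts (1) and (2) of Propositions \ref{prop:u} and \ref{prop:v} give
\[v(\cG)^2-u(\chi_\cG)=c_*\big(\delta\times(v(V)^2\cap[V])\big).\]
By part (3) of the two propositions, $b$ vanishes on the left hand side. Therefore
\[0=\sum_{i\geq0}\big\bra c^*b,\ \delta_{j+2i}\times(v_i(V)^2\cap[V])\big\ket.\]
Here we used that $v_i(V)^2\cap[V]$ has degree $N-j-2i$. The terms with $i>0$ vanish by the choice of $j$. The remaining term is $\bra c^*b,\delta_j\times[V]\ket=\bra a,\delta_j\ket=1$, which is a contradiction. \qed

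\begin{remark}
Determining a characteristic class from an invariant of transversal slices is Thom's method for combinatorial Pontryagin classes. Its 2-local form, which uses singular manifolds, appears in the work of Morgan and Sullivan \cite{MS}. For Stiefel-Whitney homology classes, axiomatic and bordism arguments of this kind were used by Taylor \cite{Taylor}, Blanton and McCrory \cite{BM} and Matsui \cite{Matsui}. These authors consider spaces whose ordinary cohomology satisfies Poincar\'e duality. The ingredient which removes this restriction is Proposition \ref{prop:v}. The passage from a self-dual object to its Euler characteristic is also the principle behind the map of Weiss and Williams from $L$-theory to the Tate cohomology of $K$-theory \cite{WW}.
\end{remark}

\section{Whitney classes of Witt spaces}\label{sec:witt}

\subsection{Goresky's classes}
Let $X$ be a compact $n$-dimensional PL pseudomanifold without boundary. Let $\IC_X$ be its intersection complex with middle perversity and $\F_2$ coefficients. We normalize it to be the constant sheaf in degree zero on the regular part, so that $H^q(X;\IC_X)=IH_{n-q}(X)$. The space $X$ is a \emph{mod 2 Witt space} if the middle degree intersection homology of the link vanishes for every stratum of odd codimension \cite{Siegel}, \cite{GM2}. We use the following standard facts about such spaces, see \cite[\S\S 3, 5]{GM2} and \cite[\S 2.1]{BBD}.
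\begin{itemize}
\item The multiplication on the regular part extends to a pairing $\IC_X\otimes\IC_X\to\omega_X[-n]$, which identifies $\IC_X$ with $\mathbb D\IC_X[-n]$.
\item We have $\Hom(\IC_X,\IC_X[k])=0$ for $k<0$, and an endomorphism of $\IC_X$ is determined by its restriction to the regular part.
\end{itemize}

\begin{proposition}\label{prop:ic}
The intersection pairing has a unique lift to $D_{C_2}(X)$, which makes $\IC_X$ a self-dual complex of dimension $n$. The resulting operations $\Sq^i$ vanish for $i<0$, and for $i\geq0$ they are Goresky's squares followed by the natural map to ordinary homology.
\end{proposition}
\begin{proof}
The complex $R\Hom(\IC_X\otimes\IC_X,\omega_X[-n])$ is isomorphic to $R\Hom(\IC_X,\IC_X)$, so it has no cohomology in negative degrees. By the spectral sequence of group hypercohomology, the morphisms in $D_{C_2}(X)$ are therefore exactly the $C_2$-invariant ordinary morphisms. The intersection pairing is invariant, since it is invariant on the regular part. This proves the first statement.

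Goresky \cite{Goresky} defines his squares by a system of cup-$i$ products extending the intersection pairing, with values in the intersection complex of top perversity. Such a system is an equivariant map from the tensor product of $\IC_X\otimes\IC_X$ with the standard free resolution of $\F_2$ over $\F_2[C_2]$. Composing it with the natural map to $\omega_X[-n]$ we get a lift of the intersection pairing, which is our $\mu$ by uniqueness.

Finally, a class $x\in IH_{n-q}(X)$ is represented by a cycle, so it comes from $H^q_A(X;\IC_X)$ for a subpolyhedron $A$ of dimension $n-q$. Then $\Sq^ix$ comes from $H_{n-q-i}(A)$, which is zero for $i<0$.
\end{proof}

Consequently $v=v(\IC_X)$ is Goresky's Wu class, and $\Sq v=\IW(X)$. Applying Theorem \ref{thm:wu} and \eqref{eq:chain} we obtain our main result.

\begin{theorem}\label{thm:witt}
For every compact mod 2 Witt space $X$ we have $\IW(X)=W(\chi_X)$. Explicitly, $\IW_j(X)$ is represented by the sum of those $j$-simplices of the barycentric subdivision of a triangulation, on whose interior $\chi_X$ is odd.
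\end{theorem}

\subsection{Complex varieties}
A complex variety has a stratification with strata of even codimension, so it is a mod 2 Witt space. By Remark \ref{rmk:csm} we get:

\begin{corollary}\label{cor:complex}
If $X$ is a compact complex algebraic variety of pure dimension, then $\IW(X)$ is the mod 2 reduction of $c_*(\chi_X)$. In particular $\IW(X)$ vanishes in odd degrees and is represented by algebraic cycles.
\end{corollary}

\begin{example}\label{ex:toric}
Let $X$ be a complete toric variety. The function $\chi_X$ is constant on each torus orbit $O$, and $c_*(1_O)=[\overline O]$ by Ehlers' formula \cite{BBF}. So $\IW(X)$ is the sum of the classes $[\overline O]$, taken over the orbits on which $\chi_X$ is odd.
\end{example}

\subsection{Wu numbers and bordism}
For $x\in H^1(X)$ we have $\Sq(x^j)=x^j(1+x)^j$. So \eqref{eq:sqv} and Theorem \ref{thm:witt} give the following.

\begin{corollary}\label{cor:numbers}
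Let $X$ be an $n$-dimensional mod 2 Witt space, $x\in H^1(X)$ and $j=n-2i$. Then
\[\bra x^{j},v_i^2\ket=\sum_{k=0}^j\binom jk\bra x^{j+k},W_{j+k}(\chi_X)\ket.\]
\end{corollary}

If $X$ is locally orientable, then $v_1$ comes from $H^1(X)$, and we obtain a combinatorial formula for the Wu numbers $v_1^{n-2i}v_i^2$ of Goresky and Pardon \cite{GP}. For manifolds these span the Stiefel-Whitney numbers which are invariant under real flops, by a theorem of Totaro \cite{Totaro}.

Let $\Omega_*(Y)$ denote the unoriented bordism groups of maps from mod 2 Witt spaces to $Y$. This is a homology theory. Its coefficient groups are $\F_2$ in even non-negative degrees and zero otherwise \cite[\S 5]{Goresky}, \cite{FriedmanWitt}.

\begin{theorem}\label{thm:bordism}
Two maps $f:X\to Y$ and $f':X'\to Y$ from $n$-dimensional mod 2 Witt spaces to a polyhedron are Witt bordant if and only if
\[W(f_*\chi_X)=W(f'_*\chi_{X'}).\]
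In particular they are bordant if $f_*\chi_X\equiv f'_*\chi_{X'}$ mod 2.
\end{theorem}
\begin{proof}
First we show that $W(\psi+D\psi)=0$ for every constructible function $\psi$. It is enough to take the indicator function of an open simplex $\si$. Then $\psi+D\psi\equiv1_{\partial\si}$ mod 2, and $W(1_{\partial\si})$ is the fundamental class of the sphere $\partial\si$, which bounds.

Suppose that $X$ is the collared boundary of a Witt space $Z$. Let $\iota$ be the inclusion of the interior of $Z$, and let $\psi$ be the stalkwise Euler characteristic of $\iota_!\IC$. By \eqref{eq:chi}, $\pm D\psi$ is the stalkwise Euler characteristic of $R\iota_*\IC$. This is equal to $\psi$ on the interior and to $\chi_X$ on $X$. So $\psi+D\psi$ is congruent to $\chi_X$ extended by zero, and $W(\chi_X)$ vanishes in $H_*(Z)$. Together with Theorem \ref{thm:wu} and \eqref{eq:parity}, this shows that there is a well-defined homomorphism
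\begin{equation}\label{eq:bordism}
\Omega_n(Y)\to\bigoplus_{i\geq0}H_{n-2i}(Y),\qquad [f:X\to Y]\mapsto u(f_*\chi_X)=f_*(v^2).
\end{equation}

Represent a class $z\in H_{n-2i}(Y)$ by a closed smooth manifold $M\to Y$. Since $\RP^{2i}$ has odd Euler characteristic, \eqref{eq:uM} shows that the image of $M\times\RP^{2i}\to Y$ is $z$ plus terms of lower degree. So \eqref{eq:bordism} is surjective. By the Atiyah-Hirzebruch spectral sequence the order of $\Omega_n(Y)$ is at most the order of the target. Therefore \eqref{eq:bordism} is an isomorphism. The theorem follows, since $u$ and $W$ determine each other.
\end{proof}

\section{$L$-classes modulo 2}\label{sec:L}

In this section $X$ is a compact oriented $n$-dimensional rational Witt space, and $\chi_X^\Q$ is the stalkwise Euler characteristic of its intersection complex with rational coefficients. This complex is Verdier self-dual, so $\chi_X^\Q$ is an Euler function. There are no Steenrod squares on rational intersection homology. Their role is taken over by the $L$-class $L(X)\in H_*(X;\Q)$ of \cite{GM1}, \cite{Siegel}. We need two of its properties, see \cite[\S 9.4]{FriedmanBook} and \cite{Woolf}.
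\begin{itemize}
\item For a PL map $c:X\to S^N$ and a generic point $y$, the fiber $c^{-1}(y)$ is an oriented rational Witt space with a product neighborhood, and $\bra c^*b,L(X)\ket=\sign(c^{-1}(y))$. The signature is zero if the dimension is not divisible by 4.
\item For a closed oriented smooth manifold $V$ we have $L(X\times V)=L(X)\times L(V)$, and $L(V)$ is dual to Hirzebruch's class.
\end{itemize}

Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. By \cite{MS} there is a class $\cL\in H^{4*}(BSO;\Z_{(2)})$ which is rationally Hirzebruch's class, and whose mod 2 reduction is the square of the total Wu class.

\begin{theorem}\label{thm:L}
Let $X$ be a compact oriented rational Witt space. Then for every $a\in H^*(X;\Z)$ we have $\bra a,L(X)\ket\in\Z_{(2)}$, and
\[\bra a,L(X)\ket\equiv\bra\Sq a,W(\chi_X^\Q)\ket\pmod 2.\]
\end{theorem}
\begin{proof}
Write $u=u(\chi_X^\Q)$, so that the right hand side is $\bra a,u\ket$. We prove the statement for $a\in H^j(X;\Z_{(2)})$ by descending induction on $j$. For $j>n$ there is nothing to prove.

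We are free to multiply $a$ by an odd integer. So by Lemma \ref{lem:test} we can assume that $a=c^*b/[V]$, where $V$ is oriented and $c:X\times V\to S^N$ is a PL map. Let $Y=c^{-1}(y)$ be a generic fiber, and set
\[a_k=c^*b/(\cL_k(V)\cap[V])\in H^{j+4k}(X;\Z_{(2)}),\]
where $\cL_k$ is the component of degree $4k$. Then $a_0=a$, and the two properties of the $L$-class give
\begin{equation}\label{eq:sign}
\sign(Y)=\sum_{k\geq0}\pm\bra a_k,L(X)\ket.
\end{equation}
The terms with $k>0$ are in $\Z_{(2)}$ by induction, so $\bra a,L(X)\ket\in\Z_{(2)}$.

Since $Y$ has a product neighborhood, the intersection complex of $X\times V$ restricts to that of $Y$. So the Euler characteristic of $IH_*(Y;\Q)$ is the value of $c_*(\chi_X^\Q\times1_V)$ at $y$. By Proposition \ref{prop:u},
\begin{equation}\label{eq:euler}
\chi(IH_*(Y;\Q))\equiv\big\bra c^*b,u\times(v(V)^2\cap[V])\big\ket\equiv\sum_{k\geq0}\bra a_k,u\ket\pmod 2.
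\end{equation}
The left hand sides of \eqref{eq:sign} and \eqref{eq:euler} are congruent mod 2 by Poincar\'e duality. (If $\dim Y\equiv 2$ mod 4, the middle Betti number is even, because the intersection form is skew-symmetric.) The terms with $k>0$ are congruent by induction. Therefore the terms with $k=0$ are congruent as well.
\end{proof}

\begin{corollary}\label{cor:Lcomplex}
For a compact complex algebraic variety $X$ of pure dimension and $a\in H^*(X;\Z)$,
\[\bra a,L(X)\ket\equiv\bra\Sq a,c_*(\chi_X^\Q)\ket\pmod 2.\]
\end{corollary}

\section{Further examples and observations}\label{sec:examples}

\subsection{The choice of the constructible function}
Our first example shows that in Theorem \ref{thm:witt} the function $\chi_X$ can be replaced neither by $1_X$ nor by $\chi_X^\Q$.

\begin{example}\label{ex:cone}
Let $Q\subset\CP^3$ be the quadric cone with vertex $p$. The link of $p$ is $\RP^3$. So $\chi_Q^\Q=1_Q$, while
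\[\chi_Q(p)=\dim H^0(\RP^3)-\dim H^1(\RP^3)=0.\]
The variety $Q$ is toric with three fixed points, and the sum of its invariant curves is homologous to four times a line. By Example \ref{ex:toric},
\[W(1_Q)=[Q]+[p],\qquad W(\chi_Q)=[Q].\]
We can also compute $\IW(Q)$ directly. The complement of $p$ is the line bundle of degree 2 over $\CP^1$, so $IH_*(Q)$ is concentrated in degrees $0$ and $4$. Therefore $v=1$ and $\IW(Q)=[Q]$.

For $X=Q\times\RP^2$ the classes $W(1_X)$ and $\IW(X)$ differ in degrees $0$, $1$ and $2$. The suspension of $Q$ is a mod 2 Witt space, since $IH_2(Q)=0$. It is not an Euler space, since $\chi(Q)=3$, so for this space $W(1_X)$ is not defined.
\end{example}

The next example illustrates Corollaries \ref{cor:complex} and \ref{cor:Lcomplex} in positive degrees.

\begin{example}
Let $X$ be the weighted projective space $\mathbb P(1,1,1,2)$. It has one singular point, with link $\RP^5$, so $\chi_X=\chi_X^\Q=1_X$. The regular part $X^\circ$ is the line bundle of degree 2 over $\CP^2$. Let $h$ be the generator of $H^2(X^\circ;\Z)$. For $j>0$ we identify $H_{2j}(X)$ with $H^{6-2j}(X^\circ)$. Then
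\[c_*(1_X)=[X]+5h+9h^2+4[\mathrm{pt}].\]
The Wu class is $v=1+h$, and indeed $\Sq v=[X]+h+h^2$.

The generator $a$ of $H^2(X;\Z)$ restricts to $2h$, and the rational intersection number $h^3$ is $1/2$. We have $p_1(X^\circ)=7h^2$, so $\bra a,L(X)\ket=7/3$. On the other hand $\bra a+a^2,c_*(1_X)\ket=9+10$. Both numbers are odd in $\Z_{(2)}$.
\end{example}

\subsection{Euler functions which have a Wu class}
Theorem \ref{thm:wu} gives a Wu formula for $W(\vp)$ whenever $\vp$ is congruent to $\chi_\cF$ for some self-dual complex $\cF$. These functions are easy to describe.

\begin{proposition}\label{prop:which}
A constructible function is congruent mod 2 to $\chi_\cF$ for a self-dual complex $\cF$ of dimension $n$ if and only if it is congruent to a function $\vp$ with $D\vp=(-1)^n\vp$. In this case
\[\bra\Sq a,W(\vp)\ket=0\qquad\text{for all }a\in H^j(X)\text{ with }n-j\text{ odd}.\]
\end{proposition}
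\begin{proof}
We have seen that $D\chi_\cF=(-1)^n\chi_\cF$. Conversely, by Lemma \ref{lem:generate} (2), $\vp$ is congruent to a sum of functions $f_*1_M$ with $\dim M=n+2k$, $k\in\Z$. Each of the complexes $Rf_*\F_2[k]$ is self-dual of dimension $n$, and we can take their direct sum. The last statement follows from Theorem \ref{thm:wu} and \eqref{eq:parity}.
\end{proof}

For example, the proposition applies to the constant function on every integral Euler space in the sense of \cite{HT}. For relations between Steenrod operations and the Stiefel-Whitney classes of mod 2 Euler spaces, see Goldstein \cite{Goldstein}. The conclusion of the proposition does not hold for all of these spaces:

\begin{example}
The wedge $X$ of two circles is an Euler space with $u(1_X)=W(1_X)=[X]+[\mathrm{pt}]$. This class has non-zero components in degrees of both parities. So on $X$ there is no self-dual complex, of any dimension, all of whose stalks have odd total dimension.
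\end{example}

\begin{thebibliography}{99}

\bibitem{Akin} E. Akin, \emph{Stiefel-Whitney homology classes and bordism}, Trans. Amer. Math. Soc. 205 (1975).

\bibitem{BBF} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, \emph{Classes de Chern des vari\'et\'es toriques singuli\`eres}, C. R. Acad. Sci. Paris S\'er. I 315 (1992).

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BM} J. Blanton, C. McCrory, \emph{An axiomatic proof of Stiefel's conjecture}, Proc. Amer. Math. Soc. 77 (1979).

\bibitem{Cheeger} J. Cheeger, \emph{A combinatorial formula for Stiefel-Whitney classes}, in: Topology of Manifolds (Athens, Georgia, 1969), Markham, 1970.

\bibitem{CF} P. Conner, E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{Epstein} D. B. A. Epstein, \emph{Steenrod operations in homological algebra}, Invent. Math. 1 (1966).

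\bibitem{FriedmanWitt} G. Friedman, \emph{K-Witt bordism in characteristic 2}, Arch. Math. 100 (2013).

\bibitem{FriedmanBook} G. Friedman, \emph{Singular intersection homology}, Cambridge University Press, 2020.

\bibitem{FuMcCrory} J. Fu, C. McCrory, \emph{Stiefel-Whitney classes and the conormal cycle of a singular variety}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem{FM} W. Fulton, R. MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. 243 (1981).

\bibitem{Goldstein} R. Goldstein, \emph{A Wu formula for Euler mod 2 spaces}, Compositio Math. 32 (1976).

\bibitem{Goresky} M. Goresky, \emph{Intersection homology operations}, Comment. Math. Helv. 59 (1984).

\bibitem{GM1} M. Goresky, R. MacPherson, \emph{Intersection homology theory}, Topology 19 (1980).

\bibitem{GM2} M. Goresky, R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983).

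\bibitem{GP} M. Goresky, W. Pardon, \emph{Wu numbers of singular spaces}, Topology 28 (1989).

\bibitem{HT} S. Halperin, D. Toledo, \emph{Stiefel-Whitney homology classes}, Ann. of Math. 96 (1972).

\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{MacPherson} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974).

\bibitem{Matsui} A. Matsui, \emph{Stiefel-Whitney homology classes of $\Z_2$-Poincar\'e-Euler spaces}, T\^ohoku Math. J. 35 (1983).

\bibitem{MS} J. Morgan, D. Sullivan, \emph{The transversality characteristic class and linking cycles in surgery theory}, Ann. of Math. 99 (1974).

\bibitem{Siegel} P. Siegel, \emph{Witt spaces: a geometric cycle theory for $KO$-homology at odd primes}, Amer. J. Math. 105 (1983).

\bibitem{Spanier} E. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem{Sullivan} D. Sullivan, \emph{Combinatorial invariants of analytic spaces}, in: Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. 192, Springer, 1971.

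\bibitem{Taylor} L. Taylor, \emph{Stiefel-Whitney homology classes}, Quart. J. Math. Oxford 28 (1977).

\bibitem{Thom} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954).

\bibitem{Totaro} B. Totaro, \emph{Topology of singular algebraic varieties}, in: Proceedings of the International Congress of Mathematicians (Beijing, 2002), Vol. II.

\bibitem{WW} M. Weiss, B. Williams, \emph{Automorphisms of manifolds and algebraic $K$-theory: II}, J. Pure Appl. Algebra 62 (1989).

\bibitem{Woolf} J. Woolf, \emph{Witt groups of sheaves on topological spaces}, Comment. Math. Helv. 83 (2008).

\bibitem{Wu} W.-T. Wu, \emph{Classes caract\'eristiques et $i$-carr\'es d'une vari\'et\'e}, C. R. Acad. Sci. Paris 230 (1950).

\end{thebibliography}
\end{document}
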